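\documentclass[pre,onecolumn,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sA}{\mathrm{A}}
\newcommand{\sB}{\mathrm{B}}
\newcommand{\sC}{\mathrm{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Rigorous dynamical scaling bounds for cluster updates in the Baxter--Wu model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the critical slowing down of the Novotny--Evertz cluster
algorithm for the spin-$1/2$ Baxter--Wu model, whose efficiency has so far been
assessed numerically. On the critical $L\times L$ periodic lattice, the
integrated autocorrelation times of the energy and the order parameters under
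the multi-cluster update are at most of order $L^2(\ln L)^9$, and the
exponential autocorrelation time is polynomial in $L$. Using the exact free
energy, we also show that the autocorrelation time of the energy is at least of
order $L$. Its dynamical critical exponent therefore satisfies $1\le z_e\le2$.
The upper bounds follow from a comparison with the local dynamics of a height
function, whose cost is controlled by an estimate on the contacts between
percolation clusters.
\end{abstract}

\maketitle

\section{Introduction}

The cluster updates of Swendsen and Wang~\cite{sw} and Wolff~\cite{wolff} are
the standard remedy for critical slowing down, but theorems about their
performance at a critical point are scarce. Li and Sokal~\cite{lisokal} bounded
the autocorrelation time of the Potts-model update from below by the specific
heat. Upper bounds are harder to obtain. For the critical square-lattice Potts
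model, Gheissari and Lubetzky~\cite{gl} obtained a polynomial bound with an
unspecified exponent for three states, and the bound $L^{O(\ln L)}$ for four
states.

The Baxter--Wu (BW) model~\cite{wood,bw} belongs to the four-state Potts class
and has three-spin interactions. Novotny and Evertz~\cite{ne} constructed a
cluster update for it by freezing one sublattice. Its usefulness was questioned
in Ref.~\cite{sj}, where the clusters appeared to percolate away from the
critical point. Vasilopoulos, Akritidis, Fytas, and Weigel~\cite{vafw} then gave
precise numerical evidence that the two transitions coincide, and measured the
dynamical exponents $z=1.162(3)$ for the multi-cluster and $z=1.251(5)$ for the
single-cluster update. Later studies of the algorithm~\cite{ps,mps} are also
numerical. Percolation at the critical point does not by itself bound the
autocorrelation time, and we know of no previous proof that $z$ is even finite.

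In this work we prove that $z\le2$ for the multi-cluster update and for all the
observables measured in Ref.~\cite{vafw}. This is below the Metropolis estimate
$z=2.16(3)$ of that paper. It also equals the general \emph{lower} bound on the
spectral-gap exponent of local reversible updates at criticality~\cite{msw}. For
the energy we derive the complementary inequality $z\ge1$, which was quoted in
Ref.~\cite{vafw} on the basis of the Potts-model result.

The proof uses several known ideas. The loop representation of the BW model is
described in Ref.~\cite{hdjs}, and the height function is closely related to the
coloring problem of Ref.~\cite{bw}. Crossing estimates for the loop model are
due to Duminil-Copin, Glazman, Peled, and Spinka~\cite{dgps}, and the associated
site percolation appears in Ref.~\cite{glam}. Tower moves were introduced by
Luby, Randall, and Sinclair~\cite{lrs} and adapted to the present height
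function by Creed~\cite{creed}. Their analysis between a floor and a ceiling
follows Refs.~\cite{cmt,lt}. Our contribution is to transfer these estimates to
the cluster update. A bond-by-bond comparison in the manner of
Ref.~\cite{ullrich} would lose a factor of the volume; we lose only logarithms.

Section~\ref{sec:model} defines the model, the algorithms, and the observables.
Section~\ref{sec:results} states the theorem and proves it:
Sec.~\ref{sec:perc} contains the percolation estimates, Sec.~\ref{sec:height}
treats the height function, and Sec.~\ref{sec:z} bounds the autocorrelation
times. Section~\ref{sec:concl} lists what remains open.

\section{Model and Methods}
\label{sec:model}

\subsection{Model}

The Hamiltonian is $\mathcal H=-\sum_{\langle ijk\rangle}\sigma_i\sigma_j\sigma_k$,
where $\sigma_i=\pm1$ and the sum runs over the faces of a periodic triangular
lattice with $N=L^2$ sites. Throughout, $L$ is a sufficiently large multiple of
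three, and $\sA,\sB,\sC$ are the three sublattices. We put $K=1/T$ and work at
the critical point, $\sinh2K_{\rm c}=1$, unless stated otherwise. The notation
$x\lesssim y$ means that $x/y$ is bounded by a constant independent of $L$, and
$x\asymp y$ means $x\lesssim y\lesssim x$.

Let $Z_L(K)$ be the partition function and $\psi(K)=\lim N^{-1}\ln Z_L(K)$. The
exact solution~\cite{bw,joyce}, summarized in Ref.~\cite{sj}, gives a critical
energy of $-\sqrt2$ per site and $\alpha=2/3$ without logarithmic corrections.
In particular,
\begin{equation}\label{eq:exact}
 \psi(K_{\rm c}+\delta)-\psi(K_{\rm c})-\sqrt2\,\delta\asymp\delta^{4/3}
 \qquad(\delta\downarrow0).
\end{equation}
Equation~\eqref{eq:exact} is used only for the lower bound.

\subsection{Algorithms}

Each step freezes a uniformly chosen sublattice. Suppose that it is $\sC$, and
write $s=\sigma_{\sC}$. The active sites $\sA\cup\sB$ form a honeycomb lattice
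with $N$ edges and one hexagon $\partial x$ for each $x\in\sC$. The edge $e=ij$
between hexagons $x$ and $y$ has coupling $J_e=s_x+s_y$, and it is
\emph{satisfied} if $J_e\sigma_i\sigma_j>0$. The edges with $J_e=0$ form the set
$R$ of domain walls of $s$.

Satisfied edges are opened independently with probability $p=1-e^{-4K}$, which
gives a bond configuration $\omega$. The multi-cluster update flips each cluster
of $\omega$ with probability $1/2$. The single-cluster update flips the cluster
of a uniformly chosen active site.

Adjacent edges outside $R$ have equal couplings, so there is no frustration.
The Fortuin--Kasteleyn expansion therefore gives, in equilibrium,
\begin{equation}\label{eq:fk}
 \Pp(s,\omega)\propto e^{2K|R|}(e^{4K}-1)^{|\omega|}\,2^{k(\omega)},
 \qquad\omega\cap R=\emptyset,
\end{equation}
where $k$ counts clusters. Given $(s,\omega)$, the active spins are determined
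by one independent fair sign per cluster.

\subsection{Observables}

Let $P$ be the transition operator of the multi-cluster update. For a
nonconstant observable $f$ of mean zero, set
\[
 A_f(n)=\frac{\E[f\,P^nf]}{\Var f},\qquad
 \tau_f=\frac12+\sum_{n\ge1}A_f(n).
\]
Other observables are centered first. Since $P$ is an average of compressions of
conditional expectations, it is self-adjoint with spectrum in $[0,1]$. Its
Dirichlet form is
\begin{equation}\label{eq:dir}
 \D(f)=\E[f(1-P)f]=\frac13\sum_{\Lambda=\sA,\sB,\sC}
 \E\Var(f\mid\sigma_\Lambda,\omega_\Lambda),
\end{equation}
where $\omega_\Lambda$ denotes the bonds drawn with $\Lambda$ frozen. We write
$\tau_{\exp}=\sup_f\Var f/\D(f)$ for the inverse spectral gap. It differs from
the usual exponential autocorrelation time by at most one.

Our upper bound applies whenever, for some fixed $b$,
\begin{equation}\label{eq:tame}
 \|f-\E f\|_\infty^2\le L^b\Var f .
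\end{equation}
This covers the energy and the order parameters of Ref.~\cite{vafw}, namely the
mean absolute value $m_1$ and the root mean square $m_2$ of the three sublattice
magnetizations. Indeed, all three are $O(N)$. Conditionally on all but two
$\sA$ spins, each takes two values at distance $\gtrsim N^{-2}$, both with
probability $\gtrsim1$.

\section{Results}
\label{sec:results}

\begin{theorem}
For the multi-cluster update at the critical point:
\begin{enumerate}
\item[(i)] every observable satisfying Eq.~\eqref{eq:tame} has
$\tau_f\lesssim L^2(\ln L)^9$, with a constant depending only on $b$;
\item[(ii)] $\tau_{\exp}\lesssim L^{10}\ln L$;
\item[(iii)] given the exact result~\eqref{eq:exact}, the energy has
$\tau_e\gtrsim L$.
\end{enumerate}
\end{theorem}

Thus $1\le z_e\le2$ and $z_{m_1},z_{m_2}\le2$, where the inequalities refer to
all limit points of $\ln\tau/\ln L$.

\subsection{Percolation analysis}
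\label{sec:perc}

\emph{Loops.} Given $(s,\omega)$, choose $\eta$ uniformly among the even
subgraphs of $\omega$, as in Ref.~\cite{gj}. There are
$2^{|\omega|-2N/3+k(\omega)}$ of them, so Eq.~\eqref{eq:fk} becomes
\[
 \Pp(s,\omega,\eta)\propto e^{2K|R|}\bigl[(e^{4K}-1)/2\bigr]^{|\omega|},
 \qquad\eta\subset\omega,\quad\omega\cap R=\emptyset .
\]
Call $(s,\eta)$ \emph{admissible} if $\eta$ is even and disjoint from $R$, and
call the edges outside $R\cup\eta$ \emph{free}. Given $(s,\eta)$, the free edges
are open independently with probability $\theta=\tanh2K_{\rm c}=2^{-1/2}$.
Summing over them gives
\begin{equation}\label{eq:loop}
 \Pp(s,\eta)\propto(\cosh2K_{\rm c})^{-|R|}(\tanh2K_{\rm c})^{|\eta|}
 =2^{-(|R|+|\eta|)/2}.
\end{equation}
Since the honeycomb lattice is cubic, $R\cup\eta$ consists of vertex-disjoint
loops.

\emph{Sites.} The sites of $\sA$ form a triangular lattice whose faces are the
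sites of $\sB$ and $\sC$. Let $S\subset\sA$ be a set of \emph{occupied} sites.
Let $k_{\sB}(S)$ count the components of $\sB$ when the three $\sB$ neighbors of
every occupied site are joined, and define $k_{\sC}(S)$ likewise. Put
\begin{equation}\label{eq:phi}
 \phi_v(S)=\Xi_v^{-1}\,v^{|S|}\,2^{k_{\sB}(S)+k_{\sC}(S)}
          =\Xi_v^{-1}\,v^{|S|}\,4^{k(S)}\,2^{n_0(S)},
\end{equation}
where $k(S)$ counts occupied clusters and $n_0(S)$ counts faces with no occupied
corner. As $k_{\sB}$ and $k_{\sC}$ are supermodular, $\phi_v$ satisfies the FKG
lattice condition. It is therefore positively associated and increasing in $v$
and in the boundary condition~\cite{grimmett}.

The field on an $\sA$ spin is $\pm6$ if its three $\sB$ neighbors agree and its
three $\sC$ neighbors agree, and is $\pm2$ otherwise. Summing over the $\sA$
spins and using $\cosh6K=(1+4\sinh^22K)\cosh2K$ gives, at any temperature,
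\begin{equation}\label{eq:Z}
 Z_L(K)=(2\cosh2K)^{N/3}\,\Xi_v,\qquad v=4\sinh^22K .
\end{equation}

At criticality we couple $S$ to $(s,\omega,\eta)$. An $\sA$ site is occupied if
it lies on $\eta$, vacant if it lies on $R$, and decided by a fair coin
otherwise. Half the vertices of each loop belong to $\sA$, so by
Eq.~\eqref{eq:loop} all resulting triples $(s,\eta,S)$ are equally likely. Given
$S$, there are $2^{k_{\sC}(S)}$ choices for $s$ and $4^{|S|}2^{k_{\sB}(S)-N/3}$
for $\eta$. Hence $S$ has law $\phi_4$.

Occupied and vacant clusters are separated by closed \emph{interfaces}. Let
$\ell$ be their number and $|\partial S|$ their total length. Euler's formula
reads $2k(S)=\ell+2g+\chi$, where $g\in\{0,1\}$ and $\chi$ are the total genus
and the Euler characteristic of the occupied region. A face with $0,1,2,3$
occupied corners contributes $0,\frac16,-\frac16,0$ to $\chi$, and hence
$1,\frac12,\frac12,1$ to $2|S|+\chi+n_0$. Therefore
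\begin{equation}\label{eq:nu}
 \phi_4(S)\propto4^{g}\,\nu(S),\qquad\nu(S)\propto2^{\ell-|\partial S|/2}.
\end{equation}
The probability measure $\nu$ is the O(2) loop model with edge weight
$1/\sqrt2$. It is symmetric between occupied and vacant sites.

We use the following result (Ref.~\cite{dgps}, Theorem~1 and property P5). In
this loop model, when all sites outside a ball of radius $2r$ are vacant, an
occupied circuit surrounds the concentric ball of radius $r$ with probability
bounded below uniformly in $r$. By monotonicity, the same bound holds under
$\phi_v$ for all $v\ge4$. By FKG, any bounded number of overlapping circuits
occur together with probability $\gtrsim1$. We refer to this as the
\emph{crossing bound}.

Let $\Gamma$ be the bipartite graph whose vertices are the occupied and vacant
clusters of $S$ and whose edges are the interfaces. Always $\diam\Gamma\le L$.

\begin{lemma}\label{lem:depth}
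For each $a>0$ there is $C_a$ such that
$\phi_4(\diam\Gamma>C_a\ln L)\le L^{-a}$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:nu} we may work with $\nu$, at the cost of a factor of four.
Fix a site $x$. Let $W_j$ be the union of the clusters within $\Gamma$-distance
$j$ of the cluster of $x$. Let $U_j$ consist of $W_j$ and its outer neighbors.
It is connected and can be found by revealing only its own sites.

The outer neighbors of $W_j$ all have the same state, say occupied. No interface
passes through them, so the conditional law of the unrevealed sites is the same
as if all of $U_j$ were occupied. In this modified configuration, the cluster
containing $U_j$ is a subset of $W_{j+1}$, and every increasing event $E$ has
probability
\[
 \nu(E\mid U_j\subset S)\ge\tfrac14\phi_4(E\mid U_j\subset S)\ge\tfrac14\phi_4(E).
\]

Suppose that $U_j$ reaches distance $r\le L/20$ from $x$, with $r$ larger than a
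fixed constant. Take for $E$ the event that an occupied circuit surrounds $x$
within distance $r$ and is connected to distance $2r$. This circuit meets $U_j$.
By the crossing bound, $W_{j+1}$ reaches distance $2r$ with conditional
probability $\gtrsim1$. Once the distance $L/20$ is reached, the same argument
shows that, with probability $\gtrsim1$ at each step, $W_{j+1}$ contains a cycle
along each of the two periods of the torus.

Only $O(\ln L)$ successes are needed. They occur within $\frac12C_a\ln L$ steps
except with probability $\frac14L^{-a-2}$, if $C_a$ is large. Sets containing
cycles along both periods intersect, so a union bound over $x$ completes the
proof.
\end{proof}

The next estimate will be applied to $\omega$ given $(s,\eta)$. It is a weighted
form of the exploration argument of Aizenman, Kesten, and Newman~\cite{akn}; see
also Ref.~\cite{hutchcroft}.

\begin{lemma}\label{lem:contact}
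In a graph with at most $N$ vertices, let some edges be open surely and the
remaining, free edges be open independently with probability $\theta$. Give the
free edges weights $q_e\ge0$, and let $w(X,X')$ be the total weight of the edges
between distinct clusters $X$ and $X'$. Then
\[
 \E\sum_{\{X,X'\}}w(X,X')^2\lesssim\|q\|^2\ln N,\qquad\|q\|^2=\sum_eq_e^2 .
\]
\end{lemma}

\begin{proof}
Assume $q\ne0$ and expand the squares. The diagonal terms contribute at most
$\|q\|^2$. For $e\ne e'$, the mixed second difference of $k(\omega)$ in $e$ and
$e'$ is the indicator that, when both are closed, they lie between the same two
distinct clusters. With $\xi_e=\omega_e-\theta$, the off-diagonal terms
therefore sum to
\begin{equation}\label{eq:hess}
 \theta^{-2}\,\E\Bigl[k(\omega)\sum_{e\ne e'}q_eq_{e'}\xi_e\xi_{e'}\Bigr].
\end{equation}
Give vertex $i$ the mass $\mu_i=\epsilon+\sum_{e\ni i}q_e^2$, with
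$\epsilon=\|q\|^2/N$. Then $\sum_i\mu_i\le3\|q\|^2$ and
$k(\omega)=\sum_i\mu_i/\mu(X_i)$, where $X_i$ is the cluster of $i$.

Explore $X_i$ by revealing, one at a time, the free edges $e_1,e_2,\ldots$ that
touch it. Put
\[
 Z_n=\sum_{j\le n}q_{e_j}\xi_{e_j},\qquad Q_n=\epsilon+\sum_{j\le n}q_{e_j}^2,
\]
and denote the final values by $Z_*$ and $Q_*$. Note that $Q_*\le\mu(X_i)$.
Unrevealed edges remain independent and centered, so terms involving them drop
out. The contribution of $i$ to the expectation in Eq.~\eqref{eq:hess} is thus
at most $\mu_i\E[Z_*^2/Q_*]$.

The edge $e_n$ is chosen before its state is revealed. Hence the conditional
mean increment of $Z_n^2/Q_n$ is at most $(Q_n-Q_{n-1})/Q_n\le\ln(Q_n/Q_{n-1})$.
It follows that $\E[Z_*^2/Q_*]\le\ln(1+N)$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Height function}
\label{sec:height}

A \emph{height function} is an integer-valued function $h$ on the honeycomb
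lattice $\sA\cup\sC$ that is even on $\sA$ and changes by $\pm1$ along every
edge. For even $M\ge2$, let $\Omega_M$ be the set of height functions with
$|h|\le M$. Write $h\sim h'$ if $h$ and $h'$ differ at exactly one site. The
next lemma uses Creed's moves and rates~\cite{creed}. We give a full proof,
since we need the torus and the dependence on $M$.

\begin{lemma}\label{lem:tower}
Every function $F$ on $\Omega_M$, with uniform average $m$, satisfies
\[
 \sum_h[F(h)-m]^2\lesssim NM^6\sum_{h\sim h'}[F(h)-F(h')]^2 .
\]
\end{lemma}

\begin{proof}
An \emph{up-tower} from $x_1$ is a path $x_1,\ldots,x_k$ in which $x_{i+1}$ is
the only lower neighbor of $x_i$, and $x_k$ is a local minimum. Raising its
sites by $2$ gives a height function in which the reversed path is a
\emph{down-tower}, defined symmetrically. Perform every such move that stays in
$\Omega_M$ at rate $r(k)$, where $r(1)=1$ and $r(k)=1/(3k)$ for $k\ge2$. This
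chain is reversible for the uniform measure.

We need one geometric fact.
\begin{quote}
$(*)$ If $h$ decreases along three consecutive edges of a hexagon, the starting
site has at least two lower neighbors.
\end{quote}
It holds because $h$ must also decrease along the other three edges. In
particular, a tower turns alternately left and right, so it is a segment of a
zigzag line. Its length is at most $2M+1$.

\emph{Volume balance.} Let $d_+(x)=kr(k)$ if there is an up-tower of length $k$
from $x$, whether or not the ceiling permits the move, and let $d_+(x)=0$
otherwise. Define $d_-$ using down-towers. We claim that
\begin{equation}\label{eq:balance}
 \sum_xd_+(x)=\sum_xd_-(x).
\end{equation}
Let $N_j$ count the sites with $j$ lower neighbors. Counting edges by their
upper and by their lower endpoints gives $3N_0+N_1=3N_3+N_2$.

Starting at a site with one lower neighbor, follow the unique descending edges.
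This produces a tower unless it reaches a site with two lower neighbors. By
$(*)$, such a failure can occur only at the first step. Failures thus correspond
to edges whose upper endpoint has exactly one lower neighbor and whose lower
endpoint has exactly one higher neighbor. If there are $N'$ such edges, the left
side of Eq.~\eqref{eq:balance} is $N_0+(N_1-N')/3$. By symmetry the right side
is $N_3+(N_2-N')/3$, which proves the claim.

\emph{Coupling.} Let $h\le h'$, and let $x_1,\ldots,x_k$ be an up-tower of $h$.
The difference $h'-h$ is nondecreasing along it. If $h'(x_1)>h(x_1)$, raising
this tower preserves the order. If $h'(x_1)=h(x_1)$, the initial segment
$x_1,\ldots,x_j$ on which $h'=h$ is an up-tower of $h'$. In that case we raise
both towers at rate $r(k)$ and that of $h'$ alone at rate $r(j)-r(k)\ge0$. Treat
the down-towers of $h'$ symmetrically, and perform all other moves in one copy
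at a time. This coupling preserves the order.

Put $V=\frac12\sum_x[h'(x)-h(x)]\le V_0:=MN$. By Eq.~\eqref{eq:balance}, its
drift comes only from the forbidden moves. The ceiling forbids the up-move from
$x$ when $h(x)\ge M-1$. Then $h'(x)=h(x)$, and $d_+(x)$ is at least as large for
$h'$ as for $h$, because $kr(k)$ is nonincreasing. The floor is symmetric. Hence
the drift of $V$ is nonpositive.

At least $V/M$ sites have $h'>h$. From each of them, an ascending path of $h'$
stays in $\{h'>h\}$ and reaches a local maximum of $h'$ within $2M$ steps. This
set therefore contains $\gtrsim V/M^3$ local maxima of $h'$. Each is lowered in
$h'$ alone at rate one, which decreases $V$ by one.

The function $\Phi(V)=V\ln(eV_0/V)$ is increasing and concave on $[0,V_0]$, with
$\Phi''=-1/V$ and $0\le\Phi\le V_0$. While $V>0$, the preceding two paragraphs
bound its drift above by a negative constant times $(V/M^3)/V=M^{-3}$. The mean
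coalescence time is thus $\lesssim NM^4$. Every state can be coupled in this way
to the maximal state, so the inverse spectral gap of the tower chain is
$\lesssim NM^4$.

\emph{Single-site moves.} Decompose an up-move into $k$ single-site moves by
raising $x_k,\ldots,x_1$ in turn. All intermediate states lie in $\Omega_M$.
Apply the Cauchy--Schwarz inequality and use $kr(k)\le1$. A given single-site
move occurs in $O(M^2)$ tower moves, since there are only that many zigzag
segments of length at most $2M+1$ through its site. This gives the remaining
factor $M^2$.
\end{proof}

We now attach heights to $(s,\eta,S)$. Let $\mathcal N$ be the event that $\eta$
is the set of domain walls of a configuration $u\in\{\pm1\}^{\sC}$. On
$\mathcal N$, choose $u$ uniformly among the two possibilities, and set
\begin{equation}\label{eq:code}
 h(x)\equiv1,3,5,7\pmod8\quad\text{for}\quad
 (s_x,u_x)=(+,+),\,(-,+),\,(-,-),\,(+,-).
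\end{equation}
Since $R\cap\eta=\emptyset$, adjacent $\sC$ sites differ by $0$ or $\pm2$. There
is a unique extension to $\sA$, with increments $\pm1$, such that
$h\equiv0\pmod4$ exactly on $S$. The six increments around a hexagon sum to a
multiple of eight, and hence to zero.

Thus $h$ lifts to an integer-valued function, which may be multivalued around
the torus. We call its increment along a closed path the \emph{tilt}. Let $\G_M$
be the event that $\mathcal N$ holds, all tilts vanish, and
$\max_{\sC}h-\min_{\sC}h\le M$. It depends only on $(s,\eta)$, because $u\to-u$
sends $h$ to $-h$.

\begin{lemma}\label{lem:flat}
Let $D\ge1$ be an integer, $M=2D+2$, and $\pi(s,\omega)=\Pp(\G_M\mid s,\omega)$.
Then
\[
 \Pp\bigl(\pi<1/(8M)\bigr)\le16M\,\phi_4(\diam\Gamma>D).
\]
\end{lemma}

\begin{proof}
Fix $(s,\omega)$. The event $\mathcal N$ says that $\eta$ has trivial homology
modulo two. It defines a subgroup of index at most four among the even subgraphs
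of $\omega$, so it has probability at least $1/4$. Given $\mathcal N$, the
configuration $u$ assigns independent fair signs to the \emph{dual clusters},
which are the components of $\sC$ connected across edges not in $\omega$.

A step $x\to y$ across $R$ changes $h$ by $u_x(s_x-s_y)$, and a step across
$\eta$ changes it by $-s_x(u_x-u_y)$. Along a closed path these two types of
steps contribute equally, since the increments of $su$ sum to zero. The tilt is
therefore $4\sum u_xs_x$, summed over the steps across $R$.

Each loop of $R$ lies in one dual cluster, and contractible loops contribute
nothing. The noncontractible loops of $R$ are even in number. When oriented with
$s=+1$ on their left, they have alternating homology classes $\pm\gamma$, with
$\gamma$ primitive. The tilt along a cycle $\zeta$ is thus
$4Y\,(\gamma\cdot\zeta)$, where the dot denotes the intersection number and $Y$
is the alternating sum of $u$ over these loops. If there are none, $Y=0$.

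The loops in a given dual cluster are consecutive in cyclic order, because a
dual path can cross a loop only by meeting its cluster. Hence $Y$ is a sum of an
even number of independent fair signs, and zero is its most likely value.

On the other hand, $h$ is locally constant on the clusters of $S$ and of its
complement, and it jumps by $\pm2$ across each interface. The noncontractible
interfaces, if any, are parallel and form the only cycle of $\Gamma$. There are
therefore at most $2\diam\Gamma$ of them. Comparing the two expressions for the
tilt gives $|Y|\le\diam\Gamma$. If $Y=0$, the oscillation of $h$ on $\sC$ is at
most $2\diam\Gamma+2$.

With $\beta=\Pp(\diam\Gamma>D\mid s,\omega)$ we obtain
\[
 \pi\ge\Pp(\mathcal N,\,Y=0\mid s,\omega)-\beta\ge\frac{1/4-\beta}{2D+1}-\beta .
\]
This is at least $1/(8M)$ when $\beta\le1/(16M)$. Markov's inequality applied to
$\beta$ finishes the proof.
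\end{proof}

\subsection{Dynamical critical exponent}
\label{sec:z}

The upper bounds follow from a weak Poincar\'e inequality, in the sense of
Ref.~\cite{rw}.

\begin{lemma}\label{lem:main}
For every integer $D\ge1$, with $M=2D+2$, and every observable $f$,
\begin{equation}\label{eq:main}
 \Var f\lesssim NM^8\ln N\;\D(f)+M\,\phi_4(\diam\Gamma>D)\,\|f\|_\infty^2 .
\end{equation}
\end{lemma}

\begin{proof}
We average $f$ in three stages:
\[
 \bar f=\E[f\mid\sigma_{\sA},\sigma_{\sB}],\qquad
 G(s,\omega)=\E[\bar f\mid s,\omega],\qquad
 F(s,\eta)=\E[G\mid s,\eta].
\]

\emph{Step 1: the first two averages.} Consider the update with $\sA$ frozen.
Given $\sigma_{\sA}$ and $\sigma_{\sB}$, the pairs formed by a $\sC$ spin and
its three bonds are independent. Drawing these bonds from the spin, and then
redrawing the spin given the bonds, defines a two-state kernel. Its second
eigenvalue lies in $[0,\lambda]$ for a constant $\lambda<1$, since either spin
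value produces three closed bonds with probability at least $(1-p)^3$. The
tensor product of these kernels obeys the same bound on functions of mean zero.
Consequently,
\[
 (1-\lambda)\,\E(f-\bar f)^2
 \le\E\Var(f\mid\sigma_{\sA},\sigma_{\sB},\omega_{\sA})
 \le\E\Var(f\mid\sigma_{\sA},\omega_{\sA})\le3\D(f).
\]
From now on $\sC$ is frozen. Put $W=\Var(\bar f\mid s,\omega)$. Then
\begin{equation}\label{eq:W}
 \E(\bar f-G)^2=\E W\le2\,\E\Var(f\mid s,\omega)+2\,\E(f-\bar f)^2\lesssim\D(f).
\end{equation}

\emph{Step 2: opening one edge.} Given $(s,\omega)$, expand $\bar f$ in products
of the cluster signs. Let $\hat f(X,X')$ be the coefficient of the product of
the signs of $X$ and $X'$. By Parseval's identity,
$\sum_{\{X,X'\}}\hat f(X,X')^2\le W$.

For $e\notin R$, put $\Delta_e=|G(s,\omega\cup e)-G(s,\omega)|$. Opening an edge
between distinct clusters $X$ and $X'$ fixes the product of their signs, so in
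this case $\Delta_e=|\hat f(X,X')|$. Otherwise $\Delta_e=0$. The Efron--Stein
inequality for the independent free edges gives
\begin{equation}\label{eq:GF}
 \E(G-F)^2\le\theta\,\E\sum_{e\text{ free}}\Delta_e^2\le N\,\E W .
\end{equation}

Averaging $\Delta_e$ before squaring removes the factor $N$. Let
$q_e(s,\eta)=\E[\Delta_e\mid s,\eta]$ for free edges, and $q_e=0$ for the
others. Use these numbers as the weights in Lemma~\ref{lem:contact}. By
Cauchy--Schwarz,
\[
 \|q\|^2=\E\Bigl[\sum_{\{X,X'\}}|\hat f(X,X')|\,w(X,X')\Bigm|s,\eta\Bigr]
 \lesssim\bigl(\E[W\mid s,\eta]\bigr)^{1/2}\,\|q\|\,(\ln N)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:q}
 \E\|q\|^2\lesssim\ln N\;\E W .
\end{equation}

\emph{Step 3: local moves.} There are two moves $(s,\eta)\to(s',\eta')$ at a
site $x\in\sC$: replacing $\eta$ by $\eta\triangle\partial x$, and flipping
$s_x$. We allow them when the result is admissible. Let $\mathcal L$ be the sum
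of $[F(s,\eta)-F(s',\eta')]^2$ over all allowed moves, averaged over $(s,\eta)$.

In the first move, $\partial x$ is disjoint from $R$. If all its edges are
forced open, the conditional laws of $\omega$ before and after the move
coincide.

In the second move, $\partial x$ is disjoint from $\eta$. If all its edges are
forced closed, the two laws of $\omega$ again coincide. For such $\omega$ we
also have $G(s,\omega)=G(s',\omega)$. Indeed, $\bar f$ does not depend on $s$,
and $s_x$ affects only the couplings on $\partial x$.

Force the free edges of $\partial x$ one at a time. Any prescribed pattern on
these at most six edges has probability at least $(1-\theta)^6$. Forcing $e$
therefore changes the conditional mean of $G$ by at most $(1-\theta)^{-6}q_e$.
In both cases,
\[
 |F(s,\eta)-F(s',\eta')|\lesssim\sum_{e\in\partial x}\bigl[q_e(s,\eta)+q_e(s',\eta')\bigr].
\]
Each move is an involution that changes the weight~\eqref{eq:loop} by a factor
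of at most eight, and each edge lies on two hexagons. Equation~\eqref{eq:q}
gives
\begin{equation}\label{eq:L}
 \mathcal L\lesssim\ln N\;\E W .
\end{equation}

\emph{Step 4: heights.} Through Eq.~\eqref{eq:code}, each $h\in\Omega_{M+4}$
determines an admissible pair $(s,\eta)$, so $F$ becomes a function of $h$. Let
$m$ be its uniform average. A single-site change of $h$ on $\sA$ leaves the pair
unchanged, and one on $\sC$ is a move of Step 3.

The restriction of $h$ to $\sC$ has $2^{N/3-(|R|+|\eta|)/2}$ extensions to
$\sA$, which is proportional to the weight~\eqref{eq:loop}. A given pair arises
from at most $M+4$ restrictions, since one value determines the rest. A pair in
$\G_M$ arises from at least one, as is seen by shifting its heights by a
multiple of eight. Lemma~\ref{lem:tower} thus yields
\begin{equation}\label{eq:good}
 \E\bigl[(F-m)^2\,\mathbf 1_{\G_M}\bigr]\lesssim NM^7\,\mathcal L .
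\end{equation}

Since $G$ depends only on $(s,\omega)$ and $|m|\le\|f\|_\infty$,
\begin{align*}
 \E(G-m)^2&\le8M\,\E\bigl[(G-m)^2\mathbf 1_{\G_M}\bigr]
   +4\|f\|_\infty^2\,\Pp\bigl(\pi<1/(8M)\bigr)\\
 &\lesssim M\,\E(G-F)^2+M\,\E\bigl[(F-m)^2\mathbf 1_{\G_M}\bigr]
   +M\,\phi_4(\diam\Gamma>D)\,\|f\|_\infty^2,
\end{align*}
by Lemma~\ref{lem:flat}. Insert Eqs.~\eqref{eq:GF}, \eqref{eq:L},
and~\eqref{eq:good}. Together with Step 1 and
$\Var f\lesssim\E(f-\bar f)^2+\E(\bar f-G)^2+\E(G-m)^2$, this proves
Eq.~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of parts (i) and (ii)]
For $D=L$ the last term of Eq.~\eqref{eq:main} vanishes, which gives (ii).

For (i), take $D$ to be a large multiple of $\ln L$. By Lemma~\ref{lem:depth},
every observable $g$ satisfies
\[
 \Var g\le\Theta\,\D(g)+L^{-b-12}\|g\|_\infty^2,\qquad\Theta\asymp L^2(\ln L)^9 .
\]
Let $f$ have mean zero and apply this to $g=P^nf$. We have
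$\|g\|_\infty\le\|f\|_\infty$ and $\Var g=A_f(2n)\Var f$. Since $0\le P\le1$, we
also have $\Var g-\Var Pg\ge\D(g)$. With Eq.~\eqref{eq:tame}, these facts give
\[
 A_f(2n+2)\le(1-\Theta^{-1})A_f(2n)+\Theta^{-1}L^{-12},
\]
so that $A_f(2n)\le e^{-n/\Theta}+L^{-12}$. As $A_f$ is nonincreasing, the terms
with $n\le L^{11}$ contribute $O(\Theta)$ to $\tau_f$. The remaining terms
contribute $o(1)$, by (ii) and $A_f(n)\le e^{-n/\tau_{\exp}}$.
\end{proof}

For the lower bound we must pass from the infinite-volume
result~\eqref{eq:exact} to the finite torus.

\begin{lemma}\label{lem:fss}
Uniformly in $K\ge K_{\rm c}$, we have $|\ln Z_L(K)-N\psi(K)|\lesssim1$.
\end{lemma}

\begin{proof}
Use Eq.~\eqref{eq:Z}, in which $v\ge4$. Let $\mathbb T$ be the $L\times L$ or
the $L\times2L$ torus, and let $\mathbb T'$ be obtained by doubling a shortest
period. Consider the band of $\sA$ sites in two consecutive rows parallel to the
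other period. These sites form a zigzag cycle that no edge of the $\sA$ lattice
jumps over. Let $E$ be the event that the band is occupied on $\mathbb T$, and
$E_1,E_2$ the corresponding events for its two lifts to $\mathbb T'$.

Cutting along the bands identifies the configurations in $E_1\cap E_2$ with
pairs of configurations in $E$. Under this identification $|S|$ and $n_0$ are
additive, and $k(S)$ is additive up to one. Hence
\begin{equation}\label{eq:glue}
 \Xi_v(\mathbb T')\,\phi_v^{\mathbb T'}(E_1\cap E_2)\asymp
 \bigl[\Xi_v(\mathbb T)\,\phi_v^{\mathbb T}(E)\bigr]^2 .
\end{equation}

Take a strip of $\lfloor L/2\rfloor$ rows centered on the band. Let $\rho$ be
the probability that the band is occupied, given that all sites outside the
strip are. This number is the same on both tori. Monotonicity gives
$\phi_v^{\mathbb T}(E)\le\rho$ and $\phi_v^{\mathbb T'}(E_1\cap E_2)\le\rho^2$.

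Conversely, by the crossing bound, with probability $\gtrsim1$ the strip
contains an occupied cycle parallel to the band on each side of it. Condition on
the outermost such cycles and everything beyond them. The law between them
depends on the exterior only through whether it connects the two cycles. It is
thus within a factor of four of the law with a fully occupied exterior, under
which the band is occupied with probability at least $\rho$. So $E$, $E_1$, and
$E_2$ each have probability $\gtrsim\rho$, and FKG gives
$\phi_v^{\mathbb T'}(E_1\cap E_2)\gtrsim\rho^2$.

Equation~\eqref{eq:glue} now reads $\Xi_v(\mathbb T')\asymp\Xi_v(\mathbb T)^2$.
Doubling both periods gives $|\ln Z_{2L}-4\ln Z_L|\lesssim1$. Summing this over
the sizes $2^jL$, with weights $4^{-j-1}$, proves the lemma.
\end{proof}

\begin{proof}[Proof of part (iii)]
Set $\mathcal E=-(\mathcal H+\sqrt2N)/L^{3/2}$. Lemma~\ref{lem:fss} and
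Eq.~\eqref{eq:exact}, with $\delta=yL^{-3/2}$, give positive constants $a,a',C$
such that, for each $y>0$ and all large $L$,
\[
 ay^{4/3}-C\le\ln\E e^{y\mathcal E}\le a'y^{4/3}+C .
\]
Suppose that $\Var\mathcal E\to0$ along a subsequence. The means are bounded
above, so along a further subsequence $\mathcal E$ converges in probability to a
constant $x\in[-\infty,\infty)$. The upper bound at $2y$ makes $e^{y\mathcal E}$
uniformly integrable. Hence $ay^{4/3}-C\le xy$ for every $y>0$, which is
impossible. We conclude that $\Var\mathcal H\gtrsim L^3$.

The rest is the argument of Li and Sokal~\cite{lisokal}, applied with one
sublattice frozen. If $n_{\rm s}$ edges are satisfied, then
$\mathcal H=2(N-|R|)-4n_{\rm s}$. Given the spins, $|\omega|$ is binomial with
parameters $n_{\rm s}$ and $p$. Therefore
\[
 \D(\mathcal H)=16\,\E\Var(n_{\rm s}\mid s,\omega)
 \le16\,\E\bigl(n_{\rm s}-|\omega|/p\bigr)^2\le16N\,\frac{1-p}{p}.
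\]
The spectral theorem and Jensen's inequality give
$\tau_e+\frac12\ge\Var\mathcal H/\D(\mathcal H)\gtrsim L$.
\end{proof}

The theorem also bounds the single-cluster update. Write $\sigma^X$ for $\sigma$
with the cluster $X$ flipped. The Dirichlet form of this update satisfies
\[
 \D^{\rm SC}(f)=\frac12\,\E\sum_X\frac{|X|}{2N/3}\,[f(\sigma^X)-f(\sigma)]^2
 \ge\frac3N\,\D(f),
\]
where the expectation includes the choice of frozen sublattice. The inequality
uses $|X|\ge1$ and the Efron--Stein inequality for the cluster signs. For any
ergodic reversible chain and centered $f$,
$(\tau_f+\frac12)\Var f=\sup_g\{2\E[fg]-\D(g)\}$. The single-cluster update
therefore has $\tau_f\lesssim NL^2(\ln L)^9$ when time is counted in cluster
flips.

Reference~\cite{vafw} rescales this time by $\bar n/(2N/3)$, where $\bar n\le N$
is the mean size of the flipped cluster. In those units,
\begin{equation}
 \tau_f^{\rm SC}\lesssim\bar n\,L^2(\ln L)^9
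\end{equation}
for all observables satisfying Eq.~\eqref{eq:tame}. In particular,
$z^{\rm SC}\le4$.

\section{Conclusions}
\label{sec:concl}

We have shown that the multi-cluster algorithm of Novotny and Evertz relaxes in
polynomial time at the critical point of the BW model. The integrated
autocorrelation times of the energy and the order parameters grow no faster than
$L^2$, up to logarithms. Apart from standard inequalities, these upper bounds
rely only on the crossing theorem of Ref.~\cite{dgps}. With the exact free
energy, the exponent of the energy lies in the interval $[1,2]$, which contains
the estimate $1.162(3)$ of Ref.~\cite{vafw}.

The value of $z$ remains open. Our upper bound compares the cluster update with
a diffusive local dynamics, so an exponent below two would require further use
of the nonlocal moves. The bounds for $\tau_{\exp}$ and for the single-cluster
update are presumably far from sharp. The former allows for the most deeply
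nested configurations, which Lemma~\ref{lem:depth} shows to be rare.

It would also be of interest to treat the spin-$1$ model proposed for study in
Ref.~\cite{vafw}. Lemma~\ref{lem:contact} holds on any graph. Vacancies,
however, can frustrate the effective couplings, and the loop and height
representations would need a replacement.

\begin{thebibliography}{99}
\bibitem{sw} R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. \textbf{58}, 86 (1987).
\bibitem{wolff} U. Wolff, Phys. Rev. Lett. \textbf{62}, 361 (1989).
\bibitem{lisokal} X.-J. Li and A. D. Sokal, Phys. Rev. Lett. \textbf{63}, 827 (1989).
\bibitem{gl} R. Gheissari and E. Lubetzky, Commun. Pure Appl. Math. \textbf{71}, 994 (2018).
\bibitem{wood} D. W. Wood and H. P. Griffiths, J. Phys. C \textbf{5}, L253 (1972).
\bibitem{bw} R. J. Baxter and F. Y. Wu, Phys. Rev. Lett. \textbf{31}, 1294 (1973);
Aust. J. Phys. \textbf{27}, 357 (1974); R. J. Baxter, \emph{ibid.} \textbf{27}, 369 (1974).
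\bibitem{ne} M. A. Novotny and H. G. Evertz, in \emph{Computer Simulation Studies in
Condensed-Matter Physics VI} (Springer, Berlin, 1993).
\bibitem{sj} L. N. Shchur and W. Janke, Nucl. Phys. B \textbf{840}, 491 (2010).
\bibitem{vafw} A. Vasilopoulos, M. Akritidis, N. G. Fytas, and M. Weigel,
\emph{Cluster percolation and dynamical scaling in the Baxter--Wu model}, arXiv:2510.15124.
\bibitem{ps} I. Pil\'e and L. Shchur, arXiv:2608.01280.
\bibitem{mps} V. Mozolenko, I. Pile, and L. Shchur, arXiv:2611.04733.
\bibitem{msw} R. Masaoka, T. Soejima, and H. Watanabe, arXiv:2406.06415.
\bibitem{hdjs} Y. Huang, Y. Deng, J. L. Jacobsen, and J. Salas, Nucl. Phys. B \textbf{868}, 492 (2013).
\bibitem{dgps} H. Duminil-Copin, A. Glazman, R. Peled, and Y. Spinka,
J. Eur. Math. Soc. \textbf{23}, 315 (2021), arXiv:1707.09335.
\bibitem{glam} A. Glazman and P. Lammers, arXiv:2306.01527, where the site
representation is attributed to M. Harel and Y. Spinka.
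\bibitem{lrs} M. Luby, D. Randall, and A. Sinclair, SIAM J. Comput. \textbf{31}, 167 (2001).
\bibitem{creed} P. Creed, J. Discrete Algorithms \textbf{7}, 168 (2009), arXiv:cs/0703031.
\bibitem{cmt} P. Caputo, F. Martinelli, and F. L. Toninelli, Commun. Math. Phys. \textbf{311}, 157 (2012).
\bibitem{lt} B. Laslier and F. L. Toninelli, Probab. Theory Relat. Fields \textbf{161}, 509 (2015).
\bibitem{ullrich} M. Ullrich, SIAM J. Discrete Math. \textbf{28}, 37 (2014).
\bibitem{joyce} G. S. Joyce, Proc. R. Soc. London A \textbf{343}, 45 (1975).
\bibitem{gj} G. Grimmett and S. Janson, Electron. J. Combin. \textbf{16}, R46 (2009).
\bibitem{grimmett} G. Grimmett, \emph{The Random-Cluster Model} (Springer, Berlin, 2006), Chap.~2.
\bibitem{akn} M. Aizenman, H. Kesten, and C. M. Newman, Commun. Math. Phys. \textbf{111}, 505 (1987).
\bibitem{hutchcroft} T. Hutchcroft, Ann. Probab. \textbf{48}, 1352 (2020).
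\bibitem{rw} M. R\"ockner and F.-Y. Wang, J. Funct. Anal. \textbf{185}, 564 (2001).
\end{thebibliography}

\end{document}
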